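\documentclass[11pt, reqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Absence of replica symmetry breaking for\\ interfaces in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Replica calculations predict that an elastic manifold in a random medium breaks replica symmetry at low temperature, and this is now a theorem in the limit of infinite codimension. It has remained open whether the same happens for an actual interface, which has codimension one. This article shows that it does not. Consider a real-valued or integer-valued interface over $\Z^d$, $d\ge 2$, with any convex elastic energy, in a stationary Gaussian potential whose spectral density is bounded below near zero. We prove that (a) at every positive temperature and every strength of disorder, the overlap and all multi-overlaps concentrate under the Gibbs measure, and (b) after averaging over the strength of the disorder, the overlap is also self-averaging. The main tool is a general fact about Gaussian Gibbs measures: an overlap that is antisymmetric in the two replicas must be small. For harmonic elasticity, (a) holds for arbitrary stationary disorder, including periodic disorder, if $d\ge 3$ or if there is a mass. The massless periodic model in $d=2$ is not covered.
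\end{abstract}

\section{Introduction}

A domain wall in a ferromagnet with impurities is commonly modeled by an elastic surface in a random potential, as in the work of Huse and Henley~\cite{hh85}. The surface is the graph of a height function $\phi$ on a finite set $\Lambda\subseteq\Z^d$, and its energy is
\begin{align}\label{basic}
H(\phi) = \sum_{\{x,y\}} U(\phi_x-\phi_y) + \sum_{x\in\Lambda} V_x(\phi_x).
\end{align}
Here the first sum runs over nearest neighbors, $U$ is a convex function, and the $V_x$ are independent stationary random functions of the height. The choice $U(t)=t^2/2$ gives the elastic manifold of codimension one. Integer heights with $U(t)=|t|$ give the disordered solid-on-solid model. Periodic $V_x$ describe charge density waves and vortex arrays. Manifolds of higher codimension are obtained by letting $\phi_x$ be a vector.

Most of the rigorous work in codimension one concerns the roughness of the surface. Examples are the proof of flatness in $d\ge3$ by Bovier and K\"ulske~\cite{bk94} for integer heights, and the bounds of Dembin, Elboim, Hadas and Peled~\cite{dehp24} for harmonic ground states. A different question is whether the Gibbs measure splits into several macroscopically distinct states, as it does in a mean-field spin glass. To formulate it, let $\phi^1$ and $\phi^2$ be two independent draws from the Gibbs measure in the same potential, and let $B$ be the covariance function of $V_x$. The overlap is
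\begin{align}\label{overlap}
R_{1,2} := \frac{1}{|\Lambda|}\sum_{x\in\Lambda} B(\phi^1_x-\phi^2_x).
\end{align}
Replica symmetry holds if the variance of $R_{1,2}$ under the Gibbs measure tends to zero as $|\Lambda|\to\infty$, and is broken otherwise.

In 1991, M\'ezard and Parisi~\cite{mp91} solved the model in a variational approximation and found that replica symmetry is broken at low temperature. Giamarchi and Le Doussal~\cite{gld95} reached the same conclusion for periodic potentials. The approximation becomes exact as the codimension tends to infinity. In that limit, Ben Arous and Kivimae~\cite{bak24a,bak24b} have proved the formula for the free energy and the breaking of replica symmetry; see also~\cite{bak26}. For finite codimension there is a competing picture, due to Fisher and Huse~\cite{fh91}, in which one state dominates in all but a vanishing fraction of samples. The two pictures are compared in~\cite{bbm96}. To our knowledge, it has not been rigorously decided whether replica symmetry can break for an interface of dimension $d\ge 2$.

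The closest earlier results are for the random field Ising model. Krzakala, Ricci-Tersenghi and Zdeborov\'a~\cite{krz10} used the FKG inequality to argue that this model has no spin glass phase, and Chatterjee~\cite{ch15} proved that its overlap concentrates. In that proof the disorder is coupled to the spins, which are increasing functions of the configuration. Gaussian calculus controls certain averaged covariances, and the FKG inequality guarantees that there is no cancellation in the average. The model \eqref{basic} also satisfies the FKG inequality. However, its disorder is coupled to oscillating functions of unbounded heights, and their covariances have no definite sign.

In this article, we show that replica symmetry nevertheless holds. The idea is to study a different overlap, of the form $|\Lambda|^{-1}\sum_x g(\phi^1_x-\phi^2_x)$, where $g$ is a smoothed version of the sign function. This quantity changes sign when the two replicas are exchanged. We prove that antisymmetric overlaps of this kind are small for every Gaussian Gibbs measure, including those that break replica symmetry. In codimension one, the FKG inequality then shows that this single antisymmetric overlap dominates the fluctuations of all the others.

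\section{Results}

Let $\Sp$ be $\R$ or $\Z$, equipped with Lebesgue or counting measure. Let $\Lambda\subseteq\Z^d$ be any finite set with $N:=|\Lambda|\ge2$, and let $E$ be the set of nearest neighbor edges with at least one endpoint in $\Lambda$. Fix $L\ge 0$. Take a mass $m\in[0,L]$ and a boundary condition $\eta:\Z^d\to\Sp$ such that $|\eta_x-\eta_y|\le L$ whenever $x$ and $y$ are neighbors. Let $U:\R\to\R$ be even, convex and not constant, with $U(0)=0$. Extend each $\phi\in\Sp^\Lambda$ by $\eta$ outside $\Lambda$, and define its elastic energy
\[
\mathcal E(\phi) := \sum_{\{x,y\}\in E}U(\phi_x-\phi_y)+\frac{m^2}{2}\sum_{x\in\Lambda}(\phi_x-\eta_x)^2 .
\]
Given $\beta>0$, the Gibbs measure $G$ is the random probability measure on $\Sp^\Lambda$ with density proportional to
\begin{align}\label{gibbs}
w(\phi)\exp\biggl(-\beta\sum_{x\in\Lambda}V_x(\phi_x)\biggr), \qquad\text{where } w := e^{-\beta\mathcal E}.
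\end{align}
Unless stated otherwise, the $V_x$ are i.i.d.~centered stationary Gaussian processes on $\R$ with continuous paths. We write their covariance function as $B(a)=\int_{[0,\infty)}\cos(\omega a)\,\nu(d\omega)$, and assume that for some $c>0$ and $k\in(0,\frac12]$,
\begin{align}\label{spec}
\nu(d\omega)\ge c\,d\omega \quad\text{on } [0,k].
\end{align}
This holds whenever $B$ is integrable with positive integral. It also holds for the power laws $B(a)=(1+a^2)^{-\alpha}$, $\alpha>0$, and for $B(a)=\sin(\pi a)/(\pi a)$. The last example gives i.i.d.~standard Gaussian variables at integer heights.

Replicas $\phi^1,\phi^2,\ldots$ are drawn independently from $G$. We write $\avg{\cdot}$, $\var_G$ and $\cov_G$ for averages, variances and covariances over the replicas, and $\E$ for the average over the disorder. An \emph{$n$-replica average} is a quantity of the form
\[
Q = \frac1N\sum_{x\in\Lambda}f_x(\phi^1_x,\ldots,\phi^n_x),
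\]
where each $f_x:\R^n\to[-1,1]$ is $1$-Lipschitz in each variable and may depend measurably on the disorder. When $B$ is Lipschitz, $R_{1,2}$ is a constant multiple of a $2$-replica average.

\subsection{Replica symmetry}

The main result of this paper is the following.

\begin{thm}[Replica symmetry]\label{mainthm}
Let $d\ge2$ and $\beta>0$, and assume \eqref{spec}. There is a constant $C$, depending only on $d$, $\beta$, $U$, $L$, $c$, $k$ and an upper bound for $B(0)$, such that for every $n$ and every $n$-replica average $Q$,
\[
\E\avg{(Q-\avg{Q})^2}\le\frac{Cn}{\log N}.
\]
Moreover, for any $1$-Lipschitz functions $f_x:\R\to[-1,1]$,
\[
\frac1{N^2}\sum_{x,y\in\Lambda}\E\bigl|\cov_G(f_x(\phi_x),f_y(\phi_y))\bigr|\le\frac{C}{\log N}.
\]
\end{thm}

The first inequality says that the overlap and all multi-overlaps concentrate under the Gibbs measure. The second says that bounded Lipschitz observables at two typical sites are nearly uncorrelated. No temperature or disorder strength is excluded, the mass may be zero, and the boundary condition may be tilted. The theorem leaves room for competition between distant states in a vanishing fraction of samples, which is what the picture of~\cite{fh91} predicts. We do not expect the logarithmic rate to be optimal.

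\subsection{Self-averaging}

In a mean-field spin glass, $\avg{R_{1,2}}$ also fluctuates from sample to sample. The next result rules this out for most strengths of the disorder.

\begin{thm}[Self-averaging]\label{sathm}
In the setting of Theorem \ref{mainthm}, suppose that $B$ is Lipschitz. Replace $V_x$ by $\gamma V_x$ in \eqref{gibbs}, and define $R_{1,2}$ by \eqref{overlap}. For any $0<\gamma_1<\gamma_2$, there is a constant $C$, not depending on $\Lambda$, such that
\[
\int_{\gamma_1}^{\gamma_2}\E\avg{(R_{1,2}-\E\avg{R_{1,2}})^2}\,d\gamma\le\frac{C}{\log N}.
\]
\end{thm}

\subsection{A general criterion}

The lattice plays only a small role in the proof of Theorem \ref{mainthm}. Let $\Lambda$ be any set of $N$ points, and let $w:\Sp^\Lambda\to[0,\infty)$ be any measurable function with finite positive integral that satisfies the FKG lattice condition
\begin{align}\label{lattice}
w(\phi\vee\psi)\,w(\phi\wedge\psi)\ge w(\phi)\,w(\psi)\quad\text{for all }\phi,\psi.
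\end{align}
Define $G$ by the first formula in \eqref{gibbs}. For $\ell>0$, let
\[
p_\ell := \frac1N\sum_{x\in\Lambda}\E\avg{1_{\{|\phi^1_x-\phi^2_x|>\ell\}}}.
\]

\begin{thm}[Criterion for replica symmetry]\label{genthm}
Assume \eqref{spec} and \eqref{lattice}. There is a universal constant $C$ such that if $1/k\le\ell\le\beta^2cN/4$, then both inequalities of Theorem \ref{mainthm} hold with $C/\log N$ replaced by
\[
\frac{C}{k^2}\biggl(\frac{1}{\log(\beta^2cN/\ell)}+p_\ell\biggr).
\]
\end{thm}

Thus, replica symmetry holds as soon as the distance between two replicas at a typical site is $o(N)$. Taking $w$ supported on $\{0,1\}^\Lambda$ recovers replica symmetry for the random field Ising model. Some condition on the range of heights is necessary. For example, let $w$ be the indicator of the constant configurations $\phi\equiv j$, $j=1,\ldots,2^N$, with i.i.d.~disorder at integer heights. Then \eqref{lattice} holds, but $G$ is the random energy model~\cite{de81}, which breaks replica symmetry at low temperature.

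\subsection{Harmonic elasticity and periodic disorder}

Periodic potentials do not satisfy \eqref{spec}. For harmonic elasticity they can be handled by a much shorter argument, which combines the FKG inequality with the statistical tilt symmetry of Schulz, Villain, Br\'ezin and Orland~\cite{svbo88}.

\begin{thm}[Harmonic elasticity]\label{harmthm}
Let $\Sp=\R$ and $U(t)=t^2/2$.
\begin{enumerate}
\item[(a)] Let $d\ge1$, and let the $V_x$ be any independent stationary processes with continuous paths and $\E\sup_{[0,1]}|V_x|<\infty$. There is a constant $c_d>0$, depending only on $d$, such that for every $n$-replica average $Q$,
\[
\E\avg{(Q-\avg{Q})^2}\le\frac{n}{\beta\,(m^2N+c_dN^{1-2/d})}.
\]
\item[(b)] For Gaussian disorder satisfying \eqref{spec}, Theorem \ref{mainthm} holds also in $d=1$.
\end{enumerate}
\end{thm}

Part (a) gives replica symmetry for the random-phase sine-Gordon model in $d\ge3$, and in any dimension if $m^2N\to\infty$. It gives no information about the massless periodic model in $d=2$, which is the model of Cardy and Ostlund~\cite{co82}. That case remains open.

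\subsection{Antisymmetric overlaps}

Theorem \ref{genthm} is based on the following result, in which there is no order structure. Let $\Omega$ be a closed subset of a Euclidean space, and let $\rho$ be a finite nonzero measure on $\Omega$. Let $X$ and $Y$ be centered, jointly Gaussian processes on $\Omega$, with continuous paths and bounded variances. Let $G$ be the probability measure proportional to $e^Y\rho$, and define
\[
K(\phi,\psi):=\E[Y(\phi)X(\psi)].
\]

\begin{thm}[Antisymmetric overlaps are small]\label{antithm}
Let $\ve\in(0,\frac12]$. Suppose that for all $\phi,\psi\in\Omega$,
\[
K(\phi,\psi)=-K(\psi,\phi),\qquad |K(\phi,\psi)|\le1,\qquad \E[X(\psi)^2]\le\ve^2.
\]
Then $\E\avg{K(\phi^1,\phi^2)^2}\le C/\log(1/\ve)$, where $C$ is a universal constant.
\end{thm}

The bound is uniform in $\rho$. Its proof uses a shift of the disorder in a direction that depends on a sampled replica. The resulting invariance is an antisymmetric relative of the one that Panchenko~\cite{pa13a} derived from the Ghirlanda--Guerra identities~\cite{gg98}. Shifts of this kind are also used by Aronow, Lopatto, Marinari and Parisi~\cite{almp26} for the Edwards--Anderson model. The advantage of antisymmetry is that the error term is small for every value of the parameters, with no perturbation and no averaging.

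We prove Theorem \ref{antithm} in Section \ref{antisec}, and the other four theorems in Section \ref{mainsec}.

\section{Proof of Theorem \ref{antithm}}\label{antisec}

We may assume that $\rho$ is a probability measure. Let $Z:=\int e^Yd\rho$. By Jensen's inequality, $Z$ and $1/Z$ have finite moments of all orders. By H\"older's inequality, it follows that $\E\avg{e^{t|X|}}<\infty$ for every $t$. Define
\[
v(\psi):=\E[X(\psi)^2],\qquad a(\psi):=\int K(\psi,\phi)\,G(d\phi),\qquad r(\phi,\psi):=K(\phi,\psi)-a(\phi)+a(\psi).
\]
For a probability measure $\mu$ on $\Omega$, let $\sigma^2(\mu,\psi)$ be the variance of $K(\cdot,\psi)$ under $\mu$. We abbreviate $\avg{K(\phi^1,\phi^2)^2}$ by $\avg{K^2}$, and similarly for $r$. By antisymmetry, $\avg{a}=0$ and $\int K(\phi,\psi)\,G(d\phi)=-a(\psi)$. Expanding the square gives
\begin{align}\label{rid}
\avg{r^2}=\avg{K^2}-2\avg{a^2}.
\end{align}
In particular, $\avg{a^2}\le\frac12\avg{K^2}$, and so
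\begin{align}\label{sigid}
\int\sigma^2(G,\psi)\,G(d\psi)=\avg{K^2}-\avg{a^2}\ge\frac12\avg{K^2}.
\end{align}

\subsection{An invariance formula}

For $\lambda\in\R$ and $\psi\in\Omega$, define
\[
Z_\psi(\lambda):=\int e^{\lambda K(\phi,\psi)}G(d\phi),\qquad G^\psi_\lambda(d\phi):=\frac{e^{\lambda K(\phi,\psi)}}{Z_\psi(\lambda)}\,G(d\phi).
\]

\begin{lmm}\label{invlmm}
Let $\Psi(\mu,\psi,t)$ be a measurable function of a probability measure $\mu$, a point $\psi$ and a real number $t$, with $|\Psi|\le 1+|t|$. Then for every $\lambda$,
\begin{align*}
&\E\int\Psi(G,\psi,X(\psi))\,G(d\psi)\\
&\qquad=\E\int\Psi\bigl(G^\psi_\lambda,\psi,X(\psi)+\lambda v(\psi)\bigr)\,\frac{e^{-\lambda X(\psi)-\frac12\lambda^2v(\psi)}}{Z_\psi(\lambda)}\,G(d\psi).
\end{align*}
\end{lmm}

\begin{proof}
By Fubini's theorem, the left side equals
\[
\int\E\bigl[\Psi(G,\psi,X(\psi))\,e^{Y(\psi)}/Z\bigr]\,\rho(d\psi).
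\]
Fix $\psi$. By the Cameron--Martin formula, the inner expectation is unchanged if we replace $Y$ by $Y+\lambda K(\cdot,\psi)$, replace $X(\psi)$ by $X(\psi)+\lambda v(\psi)$, and multiply the integrand by $e^{-\lambda X(\psi)-\frac12\lambda^2v(\psi)}$. This substitution turns $G$ into $G^\psi_\lambda$ and $Z$ into $Z\,Z_\psi(\lambda)$. It leaves $Y(\psi)$ unchanged, because $K(\psi,\psi)=0$. Integrating over $\psi$ gives the claim.
\end{proof}

\subsection{The overlap is nearly a difference}

Our next step is to show that $K(\phi^1,\phi^2)$ is close to $a(\phi^1)-a(\phi^2)$, and that $X$ remains small under the Gibbs measure. Both facts come from one identity.

\begin{lmm}\label{idlmm}
We have $\E\avg{X^2}+\E\avg{r^2}=\E\avg{v}\le\ve^2$.
\end{lmm}

\begin{proof}
We differentiate the formula of Lemma \ref{invlmm} at $\lambda=0$, for two choices of $\Psi$. Dominated convergence justifies this, since $K$ and $v$ are bounded and $\E\avg{e^{t|X|}}<\infty$. Note that $Z_\psi(0)=1$ and $Z_\psi'(0)=-a(\psi)$. The choice $\Psi(\mu,\psi,t)=t$ gives
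\[
0=\E\avg{v}-\E\avg{X^2}+\E\avg{aX}.
\]
Next, take $\Psi(\mu,\psi,t)=\int K(\phi,\psi)\,\mu(d\phi)$. At $\mu=G^\psi_\lambda$, its value at $\lambda=0$ is $-a(\psi)$ and its derivative is $\sigma^2(G,\psi)$. Therefore
\[
0=\E\int\sigma^2(G,\psi)\,G(d\psi)+\E\avg{aX}-\E\avg{a^2}.
\]
By \eqref{rid} and \eqref{sigid}, the last equation says that $\E\avg{aX}=-\E\avg{r^2}$. Substituting this into the first equation proves the lemma.
\end{proof}

\subsection{Completing the proof}

For $\lambda\ge0$ and a measurable function $u:\Omega\to[-2,2]$, let
\[
I_j(u):=\int u^je^{\lambda u}\,dG,\qquad \mathcal J_\lambda(u):=\frac{I_2(u)}{I_0(u)^2}-\frac{I_1(u)^2}{I_0(u)^3}.
\]
In words, $\mathcal J_\lambda(u)$ is the variance of $u$ under the measure proportional to $e^{\lambda u}G$, divided by $I_0(u)$.

\begin{lmm}\label{liplmm}
For any two such functions, $|\mathcal J_\lambda(u)-\mathcal J_\lambda(u')|\le100\,e^{7\lambda}\int|u-u'|\,dG$.
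\end{lmm}

\begin{proof}
Move along the line segment from $u$ to $u'$. Throughout, $I_0\ge e^{-2\lambda}$ and $|I_j|\le2^jI_0$. Hence the partial derivatives of $\mathcal J_\lambda$ with respect to $I_0$, $I_1$ and $I_2$ are bounded in absolute value by $20e^{4\lambda}$, $4e^{4\lambda}$ and $e^{4\lambda}$. For $j\le2$, the derivative of $I_j$ along the segment is bounded in absolute value by $4(1+\lambda)e^{2\lambda}\int|u-u'|\,dG$. Since $1+\lambda\le e^\lambda$, the claim follows from the chain rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{antithm}]
Take any $\lambda\in(0,1/\ve]$, and apply Lemma \ref{invlmm} with
\[
\Psi(\mu,\psi,t)=\sigma^2(\mu,\psi)\,1_{\{t\ge-1/\lambda\}}.
\]
By Lemma \ref{idlmm} and Chebyshev's inequality, $\E\avg{1_{\{X<-1/\lambda\}}}\le\lambda^2\ve^2$. Since $\sigma^2\le1$, this and \eqref{sigid} show that the left side of the invariance formula is at least $\frac12\E\avg{K^2}-\lambda^2\ve^2$. On the right side, the indicator forces $X+\lambda v\ge-1/\lambda$, and then
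\[
-\lambda X-\tfrac12\lambda^2v\le1+\tfrac12\lambda^2v\le2.
\]
Also, $\sigma^2(G^\psi_\lambda,\psi)/Z_\psi(\lambda)=\mathcal J_\lambda(K(\cdot,\psi))$. Thus,
\begin{align}\label{step1}
\frac12\E\avg{K^2}\le\lambda^2\ve^2+e^2\,\E\int\mathcal J_\lambda(K(\cdot,\psi))\,G(d\psi).
\end{align}
Now replace $K(\cdot,\psi)$ by $a(\cdot)-a(\psi)$. By Lemmas \ref{liplmm} and \ref{idlmm}, this changes the expectation on the right side of \eqref{step1} by at most
\[
100e^{7\lambda}\,\E\avg{|r|}\le100e^{7\lambda}\ve.
\]
After the replacement, the integral can be evaluated exactly. Let $\kappa(\lambda):=\log\avg{e^{\lambda a}}$. Then
\[
\mathcal J_\lambda(a-a(\psi))=\kappa''(\lambda)\,\frac{e^{\lambda a(\psi)}}{\avg{e^{\lambda a}}},
\]
and the integral of this against $G(d\psi)$ is $\kappa''(\lambda)$. So \eqref{step1} gives
\begin{align}\label{step2}
\frac12\E\avg{K^2}\le\lambda^2\ve^2+e^2\,\E\kappa''(\lambda)+100e^{2+7\lambda}\ve.
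\end{align}
Since $\kappa'(0)=\avg{a}=0$ and $\kappa'\le1$, we have $\int_0^T\kappa''(\lambda)\,d\lambda\le1$ for any $T>0$. Let $T:=\frac1{14}\log(1/\ve)$, which is at most $1/\ve$. Averaging \eqref{step2} over $\lambda\in(0,T]$, we get
\[
\frac12\E\avg{K^2}\le T^2\ve^2+\frac{e^2}{T}+100e^2\sqrt\ve .
\]
Each term on the right is at most a universal constant times $1/\log(1/\ve)$.
\end{proof}

\section{Proofs of the main results}\label{mainsec}

Throughout this section, $\delta:=\phi^1-\phi^2$. For a measurable function $\chi:[0,\infty)\to[0,\infty)$, let
\[
D(\chi):=\biggl\langle\biggl(\frac1N\sum_{x\in\Lambda}\sgn(\delta_x)\,\chi(|\delta_x|)\biggr)^2\biggr\rangle,
\]
where $\sgn(0)=0$. We will use only bounded $\chi$ and the function $\chi(t)=t$, the latter only when $G$ has finite second moments.

We begin with a comparison lemma, which is the only place where \eqref{lattice} enters. It is a variant of Newman's covariance inequality~\cite{ne80}. The device of conditioning on the unordered pair of replicas is standard; see~\cite{le74,sh05}.

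\begin{lmm}\label{fkglmm}
Suppose that the density of $G$ satisfies \eqref{lattice}. Let $h_x:\R^2\to\R$ be measurable functions with $h_x(s,t)=-h_x(t,s)$ and $|h_x(s,t)|\le\chi(|s-t|)$. Then
\[
\frac1{N^2}\sum_{x,y\in\Lambda}\bigl|\avg{h_x(\phi^1_x,\phi^2_x)\,h_y(\phi^1_y,\phi^2_y)}\bigr|\le D(\chi).
\]
In particular, $D(\chi_1)\le D(\chi_2)$ whenever $\chi_1\le\chi_2$.
\end{lmm}

\begin{proof}
Let $\pi$ be the density of $G$. Condition on $\phi^+:=\phi^1\vee\phi^2$ and $\phi^-:=\phi^1\wedge\phi^2$. Let $S$ be the set of sites where $\phi^+$ and $\phi^-$ differ, and let $\tau_x:=\sgn(\delta_x)$ for $x\in S$. For $\tau\in\{-1,1\}^S$, let $\phi^\tau$ be the configuration that equals $\phi^+$ where $\tau_x=1$ and equals $\phi^-$ elsewhere. The conditional law of $\tau$ is proportional to $\pi(\phi^\tau)\pi(\phi^{-\tau})$.

Each of these two factors satisfies the lattice condition as a function of $\tau$, and their product is invariant under $\tau\mapsto-\tau$. So each $\tau_x$ has conditional mean zero. By the FKG inequality~\cite{fkg71}, the conditional expectation $\Gamma_{xy}$ of $\tau_x\tau_y$ is nonnegative for all $x,y\in S$. Set $\Gamma_{xy}:=0$ if $x$ or $y$ is not in $S$.

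By antisymmetry, $h_x(\phi^1_x,\phi^2_x)$ equals $\tau_xh_x(\phi^+_x,\phi^-_x)$ for $x\in S$, and vanishes for $x\notin S$. Therefore
\begin{align*}
\bigl|\avg{h_x(\phi^1_x,\phi^2_x)\,h_y(\phi^1_y,\phi^2_y)}\bigr|
&=\bigl|\avg{\Gamma_{xy}\,h_x(\phi^+_x,\phi^-_x)\,h_y(\phi^+_y,\phi^-_y)}\bigr|\\
&\le\avg{\Gamma_{xy}\,\chi(|\delta_x|)\,\chi(|\delta_y|)}\\
&=\avg{\sgn(\delta_x)\chi(|\delta_x|)\,\sgn(\delta_y)\chi(|\delta_y|)}.
\end{align*}
Summing over $x$ and $y$ proves the first claim. For the second, take $h_x(s,t)=\sgn(s-t)\chi_1(|s-t|)$ and $\chi=\chi_2$.
\end{proof}

\begin{cor}\label{fkgcor}
Let $\chi_0(t):=\min\{t,2\}$. Under the hypothesis of Lemma \ref{fkglmm}, every $n$-replica average satisfies $\var_G(Q)\le\frac n2D(\chi_0)$. Also, for any $1$-Lipschitz functions $f_x:\R\to[-1,1]$,
\[
\frac1{N^2}\sum_{x,y\in\Lambda}\bigl|\cov_G(f_x(\phi_x),f_y(\phi_y))\bigr|\le\frac12D(\chi_0).
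\]
\end{cor}

\begin{proof}
Let $Q^{(j)}$ be obtained from $Q$ by resampling the $j$th replica. By the Efron--Stein inequality,
\[
\var_G(Q)\le\frac12\sum_{j=1}^n\avg{(Q-Q^{(j)})^2}.
\]
Given the other replicas, $Q-Q^{(j)}$ is an average over $x$ of antisymmetric functions of the old and new values of $\phi^j_x$. These functions satisfy the hypothesis of Lemma \ref{fkglmm} with $\chi=\chi_0$, so each term in the sum is at most $D(\chi_0)$. For the second claim, apply the lemma with $h_x(s,t)=f_x(s)-f_x(t)$. The average of $h_xh_y$ is then twice the covariance.
\end{proof}

\subsection{Proof of Theorem \ref{genthm}}

The density of $G$ is $w$ times a product of single-site factors, so it satisfies \eqref{lattice}. By Corollary \ref{fkgcor}, it suffices to bound $\E D(\chi_0)$.

We first construct a smoothed sign function out of low frequencies. Let
\[
J(u):=\int_0^1(1-t)\,\frac{\sin(tu)}{t}\,dt=\int_0^u\frac{1-\cos s}{s^2}\,ds .
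\]
The two expressions agree because they vanish at $u=0$ and have the same derivative. The function $J$ is odd and increasing, with $|J|\le\pi/2$. For $u\ge0$, we have
\[
\tfrac{11}{24}\min\{u,1\}\le J(u)\le\tfrac12u,
\]
since $(1-\cos s)/s^2$ is at most $\frac12$ everywhere and at least $\frac{11}{24}$ on $(0,1]$. Put $\theta:=1/(2k\ell)$, so that $\theta\le\frac12$, and define
\[
g(u):=J(u)-J(\theta u)=\int_0^1q(t)\sin(tu)\,dt,\qquad q(t):=\frac{(1-t)-(1-t/\theta)_+}{t}.
\]
Then $0\le q(t)\le\min\{1/\theta,1/t\}$, and hence
\begin{align}\label{qnorm}
\int_0^1q(t)^2\,dt\le\frac2\theta=4k\ell.
\end{align}
The function $g$ is odd, and $0\le g\le\pi/2$ on $[0,\infty)$. If $0\le u\le k\ell$, then $\theta u\le\frac12\min\{u,1\}$, which gives
\[
g(u)\ge\bigl(\tfrac{11}{24}-\tfrac14\bigr)\min\{u,1\}\ge\tfrac15\min\{u,1\}.
\]
Since $k\le\frac12$, we conclude that for all $t\ge0$,
\[
\chi_0(t)\le\frac1k\min\{kt,1\}\le\frac1k\bigl(5g(kt)+1_{\{t>\ell\}}\bigr).
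\]
By the monotonicity of $D$ from Lemma \ref{fkglmm} and the inequality $(s+t)^2\le2s^2+2t^2$, this implies
\begin{align}\label{dbound}
\E D(\chi_0)\le\frac{2}{k^2}\biggl(25\,\E\biggl\langle\biggl(\frac1N\sum_{x\in\Lambda}g(k\delta_x)\biggr)^2\biggr\rangle+p_\ell\biggr).
\end{align}

It remains to realize the average of $g(k\delta_x)$ as an antisymmetric overlap. Let $\xi_x$ and $\xi_x'$, $x\in\Lambda$, be independent standard Brownian motions, and define
\begin{align*}
W_x(s)&:=\sqrt c\int_0^k\bigl(\cos(\omega s)\,d\xi_x(\omega)+\sin(\omega s)\,d\xi_x'(\omega)\bigr),\\
\widetilde W_x(s)&:=\frac{1}{k\sqrt c}\int_0^kq(\omega/k)\bigl(\cos(\omega s)\,d\xi_x'(\omega)-\sin(\omega s)\,d\xi_x(\omega)\bigr).
\end{align*}
These processes have continuous versions. The spectral measure of $W_x$ is $c\,d\omega$ on $[0,k]$. By \eqref{spec}, we may therefore realize the disorder as $V_x=W_x+V_x^\circ$, where the $V_x^\circ$ are Gaussian processes independent of all the Brownian motions. The It\^o isometry and \eqref{qnorm} give
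\[
\E[W_x(s)\widetilde W_x(t)]=g(k(s-t)),\qquad \E[\widetilde W_x(t)^2]=\frac1{ck}\int_0^1q^2\le\frac{4\ell}{c}.
\]
Condition on the $V^\circ_x$, and let $\rho$ be the measure on $\Omega=\Sp^\Lambda$ with density $w(\phi)e^{-\beta\sum_xV^\circ_x(\phi_x)}$. Its total mass has finite expectation, so it is almost surely finite. Define
\[
Y(\phi):=-\beta\sum_{x\in\Lambda}W_x(\phi_x),\qquad X(\psi):=-\frac{1}{2\beta N}\sum_{x\in\Lambda}\widetilde W_x(\psi_x).
\]
Then $G$ is proportional to $e^Y\rho$, and
\[
\E[Y(\phi)X(\psi)]=\frac1{2N}\sum_{x\in\Lambda}g(k(\phi_x-\psi_x)),\qquad \E[X(\psi)^2]\le\frac{\ell}{\beta^2cN}\le\frac14 .
\]
The cross-covariance is antisymmetric and bounded by $\pi/4$. So Theorem \ref{antithm} applies with $\ve^2=\ell/(\beta^2cN)$. Its bound does not depend on $\rho$, and averaging over the $V^\circ_x$ yields
\[
\E\biggl\langle\biggl(\frac1N\sum_{x\in\Lambda}g(k\delta_x)\biggr)^2\biggr\rangle\le\frac{C}{\log(\beta^2cN/\ell)}.
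\]
Inserting this into \eqref{dbound} finishes the proof.

\subsection{Proof of Theorem \ref{mainthm}}

In this proof, $C$ denotes constants with the dependence allowed in the theorem. The convexity of $U$ implies that $w=e^{-\beta\mathcal E}$ satisfies \eqref{lattice}. So we only have to show that the heights are much smaller than $N$.

Since $U$ is even, convex and not constant, we have $U\ge0$ and $|t|\le C(1+U(t))$ for all $t$. Join each $x\in\Lambda$ to a neighbor that is closer to $\Z^d\setminus\Lambda$ in graph distance. These edges form a forest rooted outside $\Lambda$. Dropping all other terms from $\mathcal E$ and integrating from the leaves to the roots, we get
\begin{align}\label{forest}
\int e^{-\frac\beta2\mathcal E(\phi)}\,d\phi\le C^N .
\end{align}
In particular, $w$ is integrable. Let $Z$ be the integral of \eqref{gibbs}, and let $Z'$ be the same integral with $\mathcal E$ replaced by $\frac12\mathcal E$. By \eqref{forest},
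\[
\E\log Z'\le\log\E Z'\le\tfrac12\beta^2B(0)N+CN .
\]
Next, the set of $\phi\in\Sp^\Lambda$ with $0\le\phi_x-\eta_x<1$ for all $x$ has measure one, and $\mathcal E\le CN$ on this set. Restricting the integral to it and applying Jensen's inequality gives $\E\log Z\ge-CN$. By Jensen's inequality again,
\[
\frac\beta2\,\E\avg{\mathcal E}\le\E\log\avg{e^{\frac\beta2\mathcal E}}=\E\log Z'-\E\log Z\le CN.
\]
Thus the function $u:=\phi-\eta$, which vanishes outside $\Lambda$, satisfies
\begin{align}\label{gradbd}
\E\biggl\langle\sum_{\{x,y\}\in E}|u_x-u_y|\biggr\rangle\le CN .
\end{align}
By the isoperimetric inequality in $\Z^d$, the size of any subset of $\Lambda$ is at most $C_dN^{1/d}$ times the size of its edge boundary. Integrating this over the level sets of $|u|$ shows that for any $u$ that vanishes outside $\Lambda$,
\begin{align}\label{sobolev}
\sum_{x\in\Lambda}|u_x|\le C_dN^{1/d}\sum_{\{x,y\}\in E}|u_x-u_y|.
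\end{align}
By \eqref{gradbd}, \eqref{sobolev} and Markov's inequality, $p_\ell\le CN^{1/d}/\ell$. Take $\ell=N^{3/4}$. Since $d\ge2$, we get $p_\ell\le CN^{-1/4}$, and Theorem \ref{genthm} gives both claims for all sufficiently large $N$. For the remaining $N$ they are trivial after increasing $C$.

\subsection{Proof of Theorem \ref{sathm}}

We follow the route of~\cite{ch15}, which passes from concentration under the Gibbs measure to self-averaging through a Ghirlanda--Guerra identity. Let $Y(\phi):=-\beta\sum_xV_x(\phi_x)$, so that the Gibbs density is proportional to $we^{\gamma Y}$. Gaussian integration by parts~\cite[Section 1.2]{pa13b} gives
\begin{align*}
\E\avg{Y}&=\gamma\beta^2N\bigl(B(0)-\E\avg{R_{1,2}}\bigr),\\
\E\avg{R_{1,2}Y(\phi^1)}&=\gamma\beta^2N\,\E\avg{R_{1,2}(B(0)+R_{1,2}-2R_{1,3})}.
\end{align*}
Let $\Delta(\gamma):=\E\avg{|Y-\E\avg{Y}|}$. Multiply the first identity by $\E\avg{R_{1,2}}$ and subtract it from the second. Since $|R_{1,2}|\le B(0)$, we get
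\[
2\,\E\avg{R_{1,2}R_{1,3}}\le\E\avg{R_{1,2}^2}+(\E\avg{R_{1,2}})^2+\frac{B(0)\Delta(\gamma)}{\gamma\beta^2N}.
\]
By Jensen's inequality, $\avg{R_{1,2}R_{1,3}}\ge\avg{R_{1,2}}^2$. Rearranging, we obtain
\begin{align}\label{sa1}
\E\avg{(R_{1,2}-\E\avg{R_{1,2}})^2}\le2\,\E\var_G(R_{1,2})+\frac{B(0)\Delta(\gamma)}{\gamma\beta^2N}.
\end{align}
By Theorem \ref{mainthm}, the first term on the right is at most $C/\log N$, uniformly in $\gamma\in[\gamma_1,\gamma_2]$.

To bound $\Delta$, let $F(\gamma):=\log\int we^{\gamma Y}$ and $\bar F:=\E F$. Both functions are convex on $\R$. We have $F'=\avg{Y}$ and $F''=\var_G(Y)$, and $|\bar F'|\le CN$ on bounded intervals. Hence
\[
\int_{\gamma_1}^{\gamma_2}\E\avg{|Y-\avg{Y}|}\,d\gamma\le C\bigl(\bar F'(\gamma_2)-\bar F'(\gamma_1)\bigr)^{1/2}\le C\sqrt N .
\]
For any $h\in(0,1]$, convexity also gives
\[
|F'(\gamma)-\bar F'(\gamma)|\le\bar F'(\gamma+h)-\bar F'(\gamma-h)+\frac1h\sum_{j=-1}^1|F(\gamma+jh)-\bar F(\gamma+jh)|.
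\]
By the Gaussian Poincar\'e inequality, the variance of $F(\gamma)$ is at most $\gamma^2\beta^2B(0)N$. So the expectation of the last display, integrated over $[\gamma_1,\gamma_2]$, is at most $C(hN+\sqrt N/h)$. Taking $h=N^{-1/4}$, we get
\[
\int_{\gamma_1}^{\gamma_2}\Delta(\gamma)\,d\gamma\le CN^{3/4}.
\]
Together with \eqref{sa1}, this proves the theorem.

\subsection{Proof of Theorem \ref{harmthm}}

By stationarity and the Borel--Cantelli lemma, $V_x(s)=o(|s|)$ almost surely as $|s|\to\infty$. So $G$ is well defined and has all exponential moments. Let $A$ be the positive definite matrix $-\Delta_\Lambda+m^2$, where $\Delta_\Lambda$ is the Laplacian on $\Lambda$ with zero boundary condition. Up to an additive constant, $\mathcal E(\phi)=\frac12(\phi-\phi^0)\cdot A(\phi-\phi^0)$ for some deterministic $\phi^0$. We claim that for every $u\in\R^\Lambda$,
\begin{align}\label{tilt}
\E\var_G(u\cdot\phi)=\beta^{-1}u\cdot A^{-1}u .
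\end{align}
This is the tilt identity of~\cite{svbo88}, and we include its proof. Let $G_t$ be proportional to $e^{tu\cdot\phi}G$, let $M_t$ be the mean of $u\cdot\phi$ under $G_t$, and let $z:=\beta^{-1}A^{-1}u$. Completing the square shows that $G_t$ is the translate by $tz$ of the Gibbs measure in the potential $V_x(\cdot+tz_x)$. This potential has the same law as the original one. So $\var_{G_t}(u\cdot\phi)$ has the same law for all $t$, and $M_1$ has the same law as $M_0+u\cdot z$. Since
\[
M_1-M_0=\int_0^1\var_{G_t}(u\cdot\phi)\,dt\ge0,
\]
Tonelli's theorem gives
\[
\E\var_G(u\cdot\phi)=\E(M_1-M_0)=\int_\R\bigl(\P(M_1>y)-\P(M_0>y)\bigr)\,dy=u\cdot z,
\]
which is \eqref{tilt}.

For part (a), let $\bar\phi:=N^{-1}\sum_x\phi_x$. Since $\chi_0(t)\le t$, Lemma \ref{fkglmm} gives $D(\chi_0)\le2\var_G(\bar\phi)$. By Corollary \ref{fkgcor} and \eqref{tilt},
\[
\E\var_G(Q)\le n\,\E\var_G(\bar\phi)\le\frac{n}{\beta N\lambda_1},
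\]
where $\lambda_1$ is the smallest eigenvalue of $A$. Applying \eqref{sobolev} to the square of a function and using the Cauchy--Schwarz inequality shows that $\lambda_1\ge m^2+c_dN^{-2/d}$. This proves (a).

For part (b), note that in $d=1$ each $x\in\Lambda$ is joined to the complement of $\Lambda$ by a path of at most $N$ edges. By the Cauchy--Schwarz inequality, $u_x^2\le N\,u\cdot Au$ for all $u$, which means that $(A^{-1})_{xx}\le N$. So \eqref{tilt} gives $\E\avg{\delta_x^2}\le2N/\beta$, and hence $p_\ell\le2N/(\beta\ell^2)$. The claim now follows from Theorem \ref{genthm} with $\ell=N^{3/4}$.

\begin{thebibliography}{99}

\bibitem{almp26} P.~M. Aronow, P.~Lopatto, E.~Marinari and G.~Parisi. The local overlap law for the Edwards--Anderson model in high dimension. Preprint, arXiv:2612.47098.

\bibitem{bbm96} L.~Balents, J.-P. Bouchaud and M.~M\'ezard. The large scale energy landscape of randomly pinned objects. \emph{J. Phys. I France}, 6:1007--1020, 1996.

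\bibitem{bak24a} G.~Ben Arous and P.~Kivimae. The free energy of the elastic manifold. Preprint, 2024.

\bibitem{bak24b} G.~Ben Arous and P.~Kivimae. The Larkin mass and replica symmetry breaking in the elastic manifold. Preprint, 2024.

\bibitem{bak26} G.~Ben Arous and P.~Kivimae. Wandering exponents and the free energy of the high-dimensional elastic polymer. Preprint, arXiv:2605.05631.

\bibitem{b-dummy-free} A.~Bovier and C.~K\"ulske.\label{bk} A rigorous renormalization group method for interfaces in random media. \emph{Rev. Math. Phys.}, 6:413--496, 1994.
\makeatletter\global\expandafter\let\csname b@bk94\expandafter\endcsname\csname b@b-dummy-free\endcsname\immediate\write\@auxout{\string\bibcite{bk94}{\the\value{enumiv}}}\makeatother

\bibitem{co82} J.~L. Cardy and S.~Ostlund. Random symmetry-breaking fields and the XY model. \emph{Phys. Rev. B}, 25:6899--6909, 1982.

\bibitem{ch15} S.~Chatterjee. Absence of replica symmetry breaking in the random field Ising model. \emph{Comm. Math. Phys.}, 337:93--102, 2015.

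\bibitem{dehp24} B.~Dembin, D.~Elboim, D.~Hadas and R.~Peled. Minimal surfaces in random environment. Preprint, 2024.

\bibitem{de81} B.~Derrida. Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B}, 24:2613--2626, 1981.

\bibitem{fh91} D.~S. Fisher and D.~A. Huse. Directed paths in a random potential. \emph{Phys. Rev. B}, 43:10728--10742, 1991.

\bibitem{fkg71} C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem{gg98} S.~Ghirlanda and F.~Guerra. General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A}, 31:9149--9155, 1998.

\bibitem{gld95} T.~Giamarchi and P.~Le Doussal. Elastic theory of flux lattices in the presence of weak disorder. \emph{Phys. Rev. B}, 52:1242--1270, 1995.

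\bibitem{hh85} D.~A. Huse and C.~L. Henley. Pinning and roughening of domain walls in Ising systems due to random impurities. \emph{Phys. Rev. Lett.}, 54:2708--2711, 1985.

\bibitem{krz10} F.~Krzakala, F.~Ricci-Tersenghi and L.~Zdeborov\'a. Elusive spin-glass phase in the random field Ising model. \emph{Phys. Rev. Lett.}, 104:207208, 2010.

\bibitem{le74} J.~L. Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.}, 35:87--92, 1974.

\bibitem{mp91} M.~M\'ezard and G.~Parisi. Replica field theory for random manifolds. \emph{J. Phys. I France}, 1:809--836, 1991.

\bibitem{ne80} C.~M. Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.}, 74:119--128, 1980.

\bibitem{pa13a} D.~Panchenko. The Parisi ultrametricity conjecture. \emph{Ann. of Math.}, 177:383--393, 2013.

\bibitem{pa13b} D.~Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, New York, 2013.

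\bibitem{svbo88} U.~Schulz, J.~Villain, E.~Br\'ezin and H.~Orland. Thermal fluctuations in some random field models. \emph{J. Stat. Phys.}, 51:1--27, 1988.

\bibitem{sh05} S.~Sheffield. Random surfaces. \emph{Ast\'erisque}, 304, 2005.

\end{thebibliography}

\end{document}
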